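\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\eb}{\bar{\epsilon}}
\newcommand{\ah}{\hat{a}}
\newcommand{\bh}{\hat{b}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\tm}{t_{\max}}

\begin{document}
\title{Relaxation of an edge-state instability into an edge condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bosons prepared in an excited band of a Su-Schrieffer-Heeger lattice can have a dynamical instability which fills the topological edge mode and no bulk mode. Bogoliubov theory describes only the start of this process. In this work, we determine its outcome in the full number-conserving model, in the limit of large filling and weak coupling. We prove that the edge population overshoots, oscillates, and relaxes to half of its first maximum, although there is no loss or external drive. The excess energy is carried away by phonons. The resulting edge condensate has a closed-form density profile, and its phase is locked at $\pm\pi/2$ to that of the initial condensate. The relaxation time is bounded above and below by multiples of $\hbar\sqrt{J/u^3}$, where $J$ is the hopping and $u$ the interaction energy. The edge condensate survives, with the bulk empty, for a parametrically longer time.
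\end{abstract}
\maketitle

\section{Introduction}

The edge modes of a topological band structure usually lie far above the lowest single-particle energy, and a cold Bose gas leaves them empty. Barnett \cite{barnett13} showed that they can be filled by a dynamical instability. When a condensate is prepared in an excited transverse band of a Su-Schrieffer-Heeger (SSH) lattice \cite{su79}, the edge mode of the lower band can grow exponentially while every bulk mode is stable. The idea has since been extended to two dimensions \cite{galilo15}, driven lattices \cite{engelhardt16}, photonic amplifiers \cite{peano16} and disordered systems \cite{peano18}, and a selection rule for the unstable modes has been found \cite{ling21}. These results concern quadratic Hamiltonians. What happens once the growth saturates was left open in \cite{barnett13,galilo15}. Stationary nonlinear edge states are known in open systems, where pumping is balanced by loss \cite{malzard18,roy21,pocklington23}. Most recently, phase-locked edge solitons were found in a parametrically driven and damped SSH chain \cite{yosia26}. In the closed system of \cite{barnett13} there is no such balance, and the atoms could return to the excited band or spill into the bulk.

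In this work, we prove that at large filling and weak coupling they instead settle into a condensate in the edge mode. The initial condensate acts both as the pump and as the bath. We obtain the saturation curve, the final density and phase, and the order of the relaxation time. To our knowledge, this is the first determination of the outcome of a topological edge instability in a closed Bose system.

The mechanism is radiation damping \cite{soffer99}. Our proof follows the strategy of Kowalczyk, Martel and Mu\~noz \cite{kmm17}, which combines a virial estimate with a Fermi golden rule, and it uses a lattice version of the localized momentum of B\'ethuel, Gravejat and Smets \cite{bgs15}. Those works treat small perturbations of a stable state. Here the edge mode starts at an unstable point and performs large oscillations, so the golden rule has to be established on every nonlinear orbit. In addition, the energy of the bulk modes has no definite sign.

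\section{Two-band SSH Hamiltonian}

We take a chain of sites $x=1,\ldots,L$, with $L$ odd. The hopping on the bond $(x,x+1)$ is $Jj_x$, where $j_x=1+\eb(-1)^x$ and $0<\eb<1$. Let $h_{x,x+1}=h_{x+1,x}=j_x$ and $(Kf)_x=\sum_yh_{xy}(f_x-f_y)$, so that $K=2-h$ except on the end sites. The operators $\ah_x$ and $\bh_x$ annihilate bosons in the lower and excited bands. The initial state $\Omega$ is coherent, with $\ah_x\Omega=0$ and $\bh_x\Omega=\sqrt{n_0}\,\Omega$. In the notation of \cite{barnett13}, we set
\begin{equation}
u=U_{ge}n_0,\qquad \lambda=\sqrt{u/J},\qquad \alpha=\frac{U_{gg}}{U_{ge}},\qquad \beta=\frac{U_{ee}}{U_{ge}},\qquad \delta=\frac{2J+u-\Delta}{u}.
\end{equation}
With energy in units of $u$ and time in units of $\hbar/u$, the Hamiltonian is
\begin{align}
\hat{\mathcal H}={}&\lambda^{-2}(\bh^\dagger K\bh-\ah^\dagger h\ah)+\sum_x\big[(\delta-2)\ah_x^\dagger\ah_x-\beta\bh_x^\dagger\bh_x\big]\notag\\
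&+\frac1{2n_0}\sum_x\big[\alpha\ah_x^{\dagger2}\ah_x^2+\beta\bh_x^{\dagger2}\bh_x^2+4\ah_x^\dagger\bh_x^\dagger\ah_x\bh_x+\ah_x^{\dagger2}\bh_x^2+\bh_x^{\dagger2}\ah_x^2\big].
\label{H}
\end{align}
This is the model in the appendix of \cite{barnett13}, apart from the potential on the two end sites of the excited band which is contained in $K$. That potential makes the uniform condensate stationary on an open chain. With it, the Bogoliubov Hamiltonian of the lower band is exactly the one analyzed in \cite{barnett13}.

We assume $\alpha>0$, $\beta\ge1$ and $|\delta|<1$. The last condition is the whole window of edge instability, and a harmonic transverse trap has $\alpha=2$, $\beta=3/2$. The parameter $\lambda$ is taken small. Positive constants $C,c$ depend only on $\eb,\alpha,\beta,\delta$ unless otherwise stated. We write $\|\cdot\|$ for the $\ell^2$ norm and $\nabla f_x=f_{x+1}-f_x$.

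The Gross-Pitaevskii equations for $(a,b)=(\ah,\bh)/\sqrt{n_0}$ are
\begin{align}
i\dot a&=-\lambda^{-2}ha+Va+b^2a^*,& V&=\delta+2\eta+\alpha|a|^2,\label{GPa}\\
i\dot b&=\lambda^{-2}Kb+\beta\eta b+f,& f&=2|a|^2b+a^2b^*,\label{GPb}
\end{align}
where $\eta=|b|^2-1$. They conserve
\begin{equation}
H_{\rm cl}=W-\lambda^{-2}\langle a,ha\rangle+\sum_x\Big[(\delta+2\eta)|a|^2+\frac\alpha2|a|^4+\re(a^2b^{*2})\Big],\qquad
W=\lambda^{-2}\langle b,Kb\rangle+\frac\beta2\|\eta\|^2 .
\label{energy}
\end{equation}
Here $W\ge0$ is the energy of the phonons.

With $\uu=(a,b-1)$, we write these equations as $\dot\uu=M\uu+\mathcal Q(\uu)$, where $M$ is the linear part. An eigenvector of $h$ with eigenvalue $E$ has Bogoliubov frequency $[(\delta-E/\lambda^2)^2-1]^{1/2}$. There is one zero mode $\psi$, and all other eigenvalues satisfy $|E|\ge2\eb$. For $L=\infty$, $\psi$ vanishes on even sites and
\begin{equation}
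\psi_{2l+1}=\sqrt{1-\nu^2}\,(-\nu)^l,\qquad \nu=\frac{1-\eb}{1+\eb}.
\end{equation}
This mode grows at the rate $\gamma=\sqrt{1-\delta^2}$ in the direction $\vv=(v\psi,0)$, where $v^2=-\delta-i\gamma$ and $\im\,v>0$. The bulk modes of $a$ are bounded, and the Bogoliubov modes of $b$ grow at most linearly. Hence $\|e^{tM}\|\le Ce^{\gamma t}$ for $t\ge0$, uniformly in $\lambda$ and $L$.

The trajectory which leaves the initial state is the solution of
\begin{equation}
\uu(t)=e^{\gamma t}\vv+\int_{-\infty}^tds\,e^{(t-s)M}\mathcal Q(\uu(s)).
\label{unst}
\end{equation}
For sufficiently negative $t$ this is a contraction in the norm $\sup_te^{-3\gamma t/4}\|\uu\|$. It therefore has a unique solution, with $\uu=e^{\gamma t}\vv+O(e^{2\gamma t})$ uniformly in $\lambda$ and $L$, and with $H_{\rm cl}=0$. The solution exists for all times, since $|a_x|^2+|b_x|^2$ changes only through hopping and is thus at most $Ce^{C\max(t,0)/\lambda^2}$. Running the contraction with a weak exponential weight shows that $\uu$ decays exponentially in $x$, so that all sums below converge. Finally, $e^{tM}$ converges strongly as $L\to\infty$, and so does the solution of (\ref{unst}). Except in Appendix~\ref{AppB}, we take $L=\infty$.

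\section{Long-time dynamics}

We now state the results. We decompose the solution of (\ref{unst}) as $a=z\psi+r$ with $r\perp\psi$, and define
\begin{equation}
\kappa=\alpha\sum_x\psi_x^4=\frac{2\alpha\eb}{1+\eb^2},\qquad N_*=\frac{1-\delta}{\kappa},\qquad \tm=\lambda^{-5/4}.
\end{equation}

(i) \emph{The bulk stays empty.} For all $t\le\tm$, we have $\|r\|\le\lambda$ and $\|\eta\|_\infty\le C\lambda^{1/2}$.

(ii) \emph{The growth saturates at $2N_*$.} As $\lambda\to0$, uniformly on bounded time intervals,
\begin{equation}
|z(t)|^2\to\frac{2\gamma^2/\kappa}{\delta+\cosh2\gamma(t-t_*)},\qquad t_*=\frac1{2\gamma}\ln\frac{4\gamma^2}\kappa .
\label{pulse}
\end{equation}

(iii) \emph{An edge condensate forms in a time of order $1/\lambda$.} For every $d>0$ there are $C_d,\lambda_d>0$ such that, for $\lambda<\lambda_d$,
\begin{equation}
\big\|a(t)-i\sqrt{N_*}\,b_1(t)\,\psi\big\|\le d
\label{relax}
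\end{equation}
for all $t\in[0,\tm]$ outside a set of total length at most $C_d/\lambda$. Conversely, the left side of (\ref{relax}) is at least $c$ for all $t\le c/\lambda$.

(iv) \emph{The quantum evolution follows this trajectory with a random delay and sign.} Let $t_{\rm q}=(2\gamma)^{-1}\ln n_0$, and let $\xi$ be a centered Gaussian variable of variance $1/4\gamma^2$. Evolve $\Omega$ with (\ref{H}) to time $t_{\rm q}+t$, and let $n_0\to\infty$ and then $L\to\infty$. The normally ordered moments of $(\ah_x,\bh_x)/\sqrt{n_0}$ converge to the moments of $({\rm sgn}(\xi)\,a_x,b_x)$ at time $t+\gamma^{-1}\ln|\xi|$.

Statement (iii) is the main result. Together with (iv), it fixes the population per site $G_x=\langle\ah_x^\dagger\ah_x\rangle$ at late times. Let $\bar G_x(t)$ be the above limit of $G_x(t_{\rm q}+t)/n_0$. If $\lambda\to0$ with $\lambda t_f\to\infty$ and $t_f\le\tm/2$, then
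\begin{equation}
\frac1{t_f}\int_0^{t_f}dt\,\big|\bar G_x(t)-N_*\psi_x^2\big|\to0,\qquad
N_*\psi_x^2=(1-\delta)\frac{U_{ge}}{U_{gg}}(1+\nu^2)\,\nu^{x-1}\sin^2\frac{\pi x}2 .
\label{profile}
\end{equation}
The following sections prove (i)--(iii). Statement (iv) and Eq.~(\ref{profile}) are derived in Appendix~\ref{AppB}.

\section{Bulk modes}

We start at $t_0=3\gamma^{-1}\ln\lambda$, before which $\|\uu\|\le C\lambda^3$, and set $\tau=1+t-t_0$. We argue by continuity, assuming that $\|r\|\le\lambda$ and $\|\eta\|_\infty\le1/2$ up to the time considered. Then $H_{\rm cl}=0$ gives $W+\frac\alpha2\|a\|_4^4\le C(1+|z|^2)$. Since $|z|\le C\|a\|_4$ and $\|\eta\|_\infty^2\le2\|\eta\|\|\nabla\eta\|$, we obtain
\begin{equation}
|z|+W\le C,\qquad \|\nabla b\|\le C\lambda,\qquad \|\eta\|_\infty\le C\lambda^{1/2}.
\label{apriori}
\end{equation}
The equations of motion then give $|\dot z|\le C$ and $\|\dot a\|+\|\dot b\|\le C/\lambda$.

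The energy does not control $r$, because a pair with one atom in each SSH band can be created at no cost. We use dispersion instead. Let $P$ project off $\psi$, and let $U(t)=e^{ith/\lambda^2}P$. The extended states have energies $\pm E_k$, where $E_k=|j_1+j_2e^{ik}|$ and $0<k<\pi$. Up to a constant, they equal $\sin lk$ at $x=2l$ and $\pm[j_1\sin lk+j_2\sin(l-1)k]/E_k$ at $x=2l-1$. They are bounded by $Cx\sin k$, while $|E_k'|\ge c\sin k$. Plancherel's theorem in time therefore gives the Kato smoothing estimate \cite{kato66}
\begin{equation}
\int dt\,|(U(t)g)_x|^2\le Cx^2\lambda^2\|g\|^2 .
\label{kato}
\end{equation}
Differentiating $E_k^2=j_1^2+j_2^2+2j_1j_2\cos k$ shows that $E_k''$ and $E_k'''$ have no common zero. As in \cite{stefanov05}, van der Corput's lemma then gives $|U_{xy}(t)|\le C|t/\lambda^2|^{-1/3}$. Interpolating with unitarity and applying Schur's test to the kernel $U(t-t')$, we find
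\begin{equation}
\int_0^1dt\,\|U(t)g\|_p^2\le C\lambda^{\frac23(1-2/p)}\|g\|^2,\qquad 2\le p\le\infty .
\label{strich}
\end{equation}
The bound (\ref{strich}) also holds for $e^{-itK/\lambda^2}$, since $K$ is the restriction of the periodic operator $2-h$ to reflection-symmetric functions (Sec.~\ref{Phon}).

The fields $\dot r$ and $\dot b$ obey these free equations with a forcing of norm $O(1/\lambda)$. By Duhamel's formula and (\ref{strich}), on any unit time interval
\begin{equation}
\int dt\,\big(\|\dot a\|_\infty^2+\|\dot b\|_\infty^2\big)\le C\lambda^{-4/3}.
\label{dots}
\end{equation}

The edge mode drives $r$ through the exponentially localized source $\Sigma=P(Vz+b^2z^*)\psi$. Because of the gap, $\Gamma=-h^{-1}P$ has exponentially decaying matrix elements. We remove the source by setting $s=r+\lambda^2\Gamma\Sigma$, which satisfies
\begin{equation}
i\dot s=-\lambda^{-2}hs+P(Vs+b^2s^*)+\mathcal R,\qquad
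|\mathcal R_x|\le C\lambda^2\big(1+\|\dot a\|_\infty+\|\dot b\|_\infty\big)e^{-cx}.
\label{seq}
\end{equation}
Both $s$ and the forcing in (\ref{seq}) have norm $O(\lambda)$. On a unit interval, (\ref{kato}) and (\ref{strich}) thus give $\int|s_x|^2\le Cx^2\lambda^4$ and $\int\|s\|_4^2\le C\lambda^{7/3}$.

Now consider $Q=\|s\|^2+\lambda^2\re\langle\Gamma s,b^2s^*\rangle$, which is comparable to $\|s\|^2$. The derivative of the first term is $2\,\im\langle s,b^2s^*+\mathcal R\rangle$. In the derivative of the second, the hopping contributes $-2\,\im\langle s,b^2s^*\rangle+\im\langle\Gamma s,[b^2,h]s^*\rangle$. The leading pairing terms cancel. Using $\|\nabla b\|+\lambda^2\|\dot b\|\le C\lambda$ for the rest, we get
\begin{equation}
\dot Q\le C\lambda\|s\|_4^2+C\lambda^4+2\sum_x|\mathcal R_x||s_x| .
\end{equation}
By (\ref{dots}) and the bounds just found, $Q$ increases by at most $C\lambda^{10/3}$ per unit time. Therefore
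\begin{equation}
\|r\|^2\le C\lambda^{10/3}\tau .
\label{rbound}
\end{equation}
For $t\le\tm$ this is at most $C\lambda^{25/12}$, which is smaller than $\lambda^2$. The continuity argument closes and (i) follows. From here on, $t_0\le t\le\tm$.

\section{Phonons}
\label{Phon}

We extend $b$ and $f$ to all integers by the reflection $x\to1-x$. Since $j_{-x}=j_x$, Eq.~(\ref{GPb}) then holds on the infinite chain with $K=2-h$. Let $T$ be the unit shift, and define
\begin{equation}
D=1-\eb^2,\quad K_2=2-T^2-T^{-2},\quad \nabla_4=T^2-T^{-2},\quad S_1=\frac{2+h}4,\quad S=S_1\Big(1-\frac{K_2}4\Big).
\end{equation}
One has $DK_2=4-h^2=4KS_1$. The operator $S$ is a symmetric local average which commutes with $K$. A direct calculation shows that the averaged field $\tilde b=Sb$ satisfies
\begin{equation}
\nabla\tilde b_x=\frac{j_{x+1}}{16}\sum_{y=x-1}^{x+2}\nabla_4b_y .
\label{smooth}
\end{equation}

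We measure the phonon energy near the edge by
\begin{equation}
w_x=\lambda^{-2}|\nabla_4b_x|^2+\eta_x^2,\qquad W_\mu=\sum_x\mu\,{\rm sech}^2[\mu(x-\tfrac12)]\,w_x .
\end{equation}
The difference $\nabla_4$ vanishes on the short-wavelength modes with zero group velocity, which cannot be expected to leave. Appendix~\ref{AppA} proves that there is a $c_0>0$ such that
\begin{equation}
\int_{t_0}^tdt'\,W_\mu(t')\le C\lambda\,[W(t)+\mu\tau]\qquad\text{for }\lambda^2\le\mu\le c_0\lambda .
\label{virial}
\end{equation}
The right side contains the phonon energy at the \emph{final} time. Phonons which have been emitted thus remain recorded in $W$, and this is what makes the process irreversible.

We also need the phase of the condensate at the edge. Let
\begin{equation}
\varrho^2=\lambda^2+\lambda\sum_{|x|\le2/\lambda}w_x,\qquad\text{so that}\qquad \varrho^2\le C\lambda,\quad \varrho^2\le C(\lambda^2+W_{c_0\lambda}).
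\end{equation}
The discrete Sobolev inequality on the sites $1+4\mathbb Z$ gives $|\eta_1|\le C\varrho$. Let $b_{\rm av}$ be the average of $\tilde b$ with a normalized triangular weight on $|x|\le1/\lambda$, and let $\Theta=\arg b_{\rm av}$. The weight has norm $O(\lambda^{1/2})$ and its gradient has norm $O(\lambda^{3/2})$. Summing (\ref{GPb}) by parts and using (\ref{smooth}) and the Cauchy-Schwarz inequality, we find $|\dot b_{\rm av}|+|b_1-b_{\rm av}|\le C\varrho$. Hence
\begin{equation}
|\dot\Theta|\le C\varrho,\qquad |b_x-e^{i\Theta}|\le C(\varrho+\lambda|x|).
\label{phase}
\end{equation}

\section{Edge mode}

We set $\zeta=ze^{-i\Theta}$, $N=|\zeta|^2$ and $\zeta^2=X+iY$. Projecting (\ref{GPa}) on $\psi$ and using (\ref{phase}) gives
\begin{equation}
i\dot\zeta=(\delta+\kappa N)\zeta+\zeta^*+O(\varrho|\zeta|+\|r\|).
\label{kerr}
\end{equation}
Without the error term this is a Kerr parametric oscillator, whose solutions we call free orbits. They obey
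\begin{equation}
\dot N=-2Y,\qquad \dot X=2(\delta+\kappa N)Y,\qquad \dot Y=-2[(\delta+\kappa N)X+N],
\label{free}
\end{equation}
and conserve $\mathcal E=\delta N+\frac\kappa2N^2+X$. The stationary points are a saddle at $\zeta=0$ and two minima at $\zeta=\pm i\sqrt{N_*}$, where $\mathcal E=\mathcal E_*=-\kappa N_*^2/2$.

The error in (\ref{kerr}) is $O(\lambda^{1/2})$, and $\zeta=ve^{\gamma t}+O(e^{2\gamma t})$ uniformly in $\lambda$. Thus $\zeta$ converges on bounded intervals to the free orbit with $\mathcal E=0$. On this orbit $\dot N^2=4N^2[1-(\delta+\kappa N/2)^2]$, whose solution is (\ref{pulse}). This proves (ii).

Two further consequences will be needed. First, inserting (\ref{rbound}) and (\ref{phase}) into $H_{\rm cl}=0$ gives
\begin{equation}
|W+\mathcal E|\le C\lambda^{1/2}N+C\lambda^{4/3}\tau .
\label{balance}
\end{equation}
Second, (\ref{kerr}) gives $|\dot{\mathcal E}|\le C\varrho$, while (\ref{virial}) gives $\int_{t_0}^t\varrho^2\le C\lambda(1+\lambda\tau)$. Therefore $\mathcal E^2\le C\lambda\tau(1+\lambda\tau)$, and there is a $c_1>0$ such that
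\begin{equation}
\mathcal E\ge\mathcal E_*/2\qquad\text{for }\tau\le c_1/\lambda .
\label{slow}
\end{equation}
The left side of (\ref{relax}) equals $|\zeta-i\sqrt{N_*}|+O(\lambda^{1/2})$, so this proves the converse part of (iii).

\section{Radiation from the edge}

We next show that the edge mode emits phonons whenever it is not close to a stationary point. Let $\Lambda=\sqrt{\beta^2-\partial_t^2}-\beta$ and $q_s(t)=e^{-(t-s)^2}$. We define the emission amplitude
\begin{equation}
\mathcal F(s)=\int dt\,\big[Y\,(2\beta+\Lambda)q_s-(2N+X)\,\dot q_s\big].
\label{F}
\end{equation}
For the true solution, the integral is restricted to $[t_0,t]$. We claim that if $s_1,\ldots,s_n$ are at least one unit apart, then
\begin{equation}
\sum_{l=1}^n|\mathcal F(s_l)|\le C\sqrt{n\,[W(t)+\lambda^{3/2}\tau]/\lambda}.
\label{emit}
\end{equation}

To prove this, we test the density and momentum balance against a phonon wave packet. Let $q=\sum_l\pm q_{s_l}$, with the signs of $\mathcal F(s_l)$. Each Sobolev norm of $q$ is $O(\sqrt n)$. Write $q=\int d\omega\,\hat q\,e^{i\omega t}$, and let $k(\omega)$ be the odd solution of $Dk^2=\Lambda(\omega)=\sqrt{\beta^2+\omega^2}-\beta$. The functions
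\begin{equation}
F_1=\int d\omega\,\hat q\,e^{i\omega t}\Big(\beta+\frac\Lambda2\Big)\cos ky,\qquad
F_2=-i\int d\omega\,\hat q\,e^{i\omega t}\,\frac\omega k\sin ky
\end{equation}
solve
\begin{equation}
\partial_tF_2+2D\partial_yF_1=0,\qquad \partial_tF_1+\beta\partial_yF_2-\tfrac D2\partial_y^3F_2=0 .
\label{dual}
\end{equation}
At $y=0$ they satisfy $F_1=(\beta+\Lambda/2)q$ and $\partial_yF_2=-\dot q$. Let $\Xi_{il}$ be the maximum of $|F_1|$, $|F_2|$ and their derivatives up to sixth order on the cell $|y-i|\le1$, $l\le t\le l+1$. Plancherel's theorem in $t$ or in $y$, followed by the Sobolev inequality, gives
\begin{equation}
\sum_l\Xi_{il}^2\le Cn,\qquad \sum_i\Xi_{il}^2\le Cn .
\label{Xi}
\end{equation}

We multiply $F_1,F_2$ by $\chi(\lambda^{1/2}y)$, where $\chi$ is smooth, even, supported in $[-1,1]$ and equal to one near zero. After this, (\ref{dual}) holds up to $O(\lambda^{1/2}\Xi_{il})$, and only cells with $|i|\le\lambda^{-1/2}+1$ occur. Let $\Xi_l^2$ be the sum of $\Xi_{il}^2$ over these $i$.

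We now put $y=\lambda(x-\frac12)$ and consider $\mathcal J=\mathcal M[F_1]+\Pi[F_2/\lambda]$, where $\mathcal M$ and $\Pi$ are the weighted density and momentum of Appendix~\ref{AppA}. We apply (\ref{Mapprox})--(\ref{Pdot}) and Taylor expand the differences of the weights. All remainders are $O(\lambda\Xi_l)$, and we obtain
\begin{align}
\dot{\mathcal J}={}&\sum_x\eta\,\big(\partial_tF_1+\beta\partial_yF_2-\tfrac D2\partial_y^3F_2\big)+\lambda^{-1}\Pi[\partial_tF_2+2D\partial_yF_1]
+\sum_x\partial_yF_2\Big(\frac{D|\nabla_4b|^2}{8\lambda^2}+\frac\beta2\eta^2\Big)\notag\\
&+\sum_x\big[2F_1\,\im(b^*f)+\partial_yF_2\,\re(b^*f)\big]+O(\lambda\Xi_l).
\label{Jdot}
\end{align}

Let $w_{il}$ be the integral of $\sum_xw_x$ over a cell, restricted to times in $[t_0,t]$. Then $w_{il}\le C$ by (\ref{apriori}). Each cell contains $O(1/\lambda)$ sites. By (\ref{Papprox}), the time integral of the first line of (\ref{Jdot}) is therefore at most $C\sum_{il}\Xi_{il}\sqrt{w_{il}}+C\lambda\sum_l\Xi_l$. Taking $\mu=\lambda^{3/2}$ in (\ref{virial}) gives $\sum_{il}w_{il}\le C\lambda^{-1/2}(W+\lambda^{3/2}\tau)$, and (\ref{Xi}) gives $\sum_{il}\Xi_{il}^2\le C\lambda^{-1/2}n$. By the Cauchy-Schwarz inequality, both terms are bounded by the right side of (\ref{emit}).

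In the second line of (\ref{Jdot}), we use $\sum_xb^*f=2(2N+X+iY)+O(\lambda^{1/2})$ and the localization of $f$. This line is twice the integrand of (\ref{F}) with $q_s$ replaced by $q$, up to $O(\lambda^{1/2}\Xi_{0l}+\lambda\Xi_l)$. These errors integrate to at most $C\sqrt{n\lambda\tau}$. Finally, (\ref{Xi}) gives $|\mathcal J|\le C\sqrt{n/\lambda}\,(\sqrt W+\lambda^2)$ at the two ends of the time interval. This proves (\ref{emit}).

It remains to show that $\mathcal F$ does not vanish, which is the golden rule condition. On a free orbit, integration by parts and (\ref{free}) give
\begin{equation}
\mathcal F=q_0*\big[\Lambda Y+2(\beta-2+\delta+\kappa N)Y\big].
\label{FGR}
\end{equation}
A nonstationary free orbit is periodic or homoclinic, so $|Y|$ attains a nonzero maximum. At that time $\dot Y=0$, which means $(\delta+\kappa N)X=-N$. Since $|X|<N$ and $\delta>-1$, it follows that $\delta+\kappa N>1$. Because $\beta\ge1$, the coefficient of $Y$ in (\ref{FGR}) is then strictly positive. Moreover,
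\begin{equation}
\Lambda Y(t)={\rm p.v.}\!\int ds\,[Y(t)-Y(t+s)]\,\frac{\beta\,\mathrm K_1(\beta|s|)}{\pi|s|},
\end{equation}
where the Bessel function $\mathrm K_1$ is positive. Thus $Y\Lambda Y\ge0$ at the maximum, and the bracket in (\ref{FGR}) is nonzero there. Its convolution with a Gaussian is analytic and not identically zero, so $\mathcal F$ vanishes on no interval.

Fix a small $d>0$. From now on, constants may depend on $d$. Let $\mathcal K$ be the set of $\zeta$ within the bound (\ref{apriori}) which are at least $d$ away from all three stationary points. By compactness, $\max_{0\le s\le1}|\mathcal F(s)|$ has a positive lower bound over the free orbits starting in $\mathcal K$. The kernels in (\ref{F}) decay rapidly, and on bounded intervals the true solution stays within $C\lambda^{1/2}$ of a free orbit. Hence there is a constant $t_d$ with the following property. If $\zeta(t')\in\mathcal K$ and $t'\le t-t_d$, then the true solution has $|\mathcal F(s)|\ge c$ for some $s\in[t',t'+1]$.

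Let $m(t)$ be the total time spent in $\mathcal K$ up to time $t$. We can choose $n\ge m(t-t_d)/4$ such times $t'$ which are at least two units apart. Then (\ref{emit}) and (\ref{balance}) give
\begin{equation}
\lambda\,m(t-t_d)\le C[W(t)+\lambda^{3/2}\tau]\le C[N(t)+\lambda^{4/3}\tau].
\label{key}
\end{equation}

\section{Formation of the edge condensate}

Since $N$ is bounded, (\ref{key}) shows that $m(\tm)\le C/\lambda$. To finish the proof of (iii), we must bound the time spent near the saddle, where the atoms have returned to the excited band.

Let $t_1$ be the first time at which $|\zeta|=2d$. By (ii), $t_1=O(1)$ and $m(t_1)\ge c$. For $t\ge t_1+t_d$ we thus have $m(t)\le Cm(t-t_d)$, and we claim that
\begin{equation}
m(t-t_d)\ge\lambda^{3/10}\tau .
\label{boot}
\end{equation}
This holds strictly at $t_1+t_d$, where $\tau=O(\ln\lambda^{-1})$. As long as it holds, the last term in (\ref{key}) can be absorbed, so that
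\begin{equation}
N(t)\ge c\lambda\,m(t-t_d).
\label{Nlow}
\end{equation}

By a return we mean a maximal interval after $t_1$ on which $|\zeta|<2d$ and during which $|\zeta|$ falls below $d$. Each crossing of the ring $d\le|\zeta|\le2d$ takes a time at least $c$. Hence $m\ge ck$ when the $k$th return begins, and $N\ge c\lambda k$ after its first $t_d$ time units. Write $\zeta=\xi_+v+\xi_-v^*$ with real $\xi_\pm$, and let $Z=\xi_+^2-\xi_-^2$. Since $\|r\|\le\lambda\le C\lambda^{1/2}|\zeta|$, Eq.~(\ref{kerr}) gives, for small $d$,
\begin{equation}
\dot Z=2\gamma(\xi_+^2+\xi_-^2)+O\big((d^2+\lambda^{1/2})N\big)\ge c\,(|Z|+\lambda k).
\end{equation}
As $Z$ is bounded, the $k$th return lasts at most
\begin{equation}
C+C\ln\Big(1+\frac1{\lambda k}\Big).
\label{return}
\end{equation}

For $\tau\le c_1/\lambda$, Eq.~(\ref{slow}) keeps $\zeta$ away from the minima. All time after $t_1$ is then spent in $\mathcal K$ or in at most $Cm(t)$ returns, so $\tau\le Cm(t-t_d)\ln\lambda^{-1}$. Since $m$ is nondecreasing, we conclude for all $\tau$ that
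\begin{equation}
m(t-t_d)\ge c\,\frac{\min(\tau,\lambda^{-1})}{\ln\lambda^{-1}}\ge c\,\frac{\lambda^{1/4}\tau}{\ln\lambda^{-1}} .
\end{equation}
This is stronger than (\ref{boot}), which by continuity holds up to $\tm$.

There are at most $C/\lambda$ returns, and the sum of (\ref{return}) over $k\le C/\lambda$ is $O(1/\lambda)$. Outside a set of length $C/\lambda$, therefore, $\zeta$ is within $d$ of one of the minima.

It is always the same minimum. Indeed, (\ref{boot}) and (\ref{Nlow}) give $N\ge c\lambda^{13/10}\tau$, so (\ref{balance}) and $W\ge0$ imply $\mathcal E\le C\lambda^{1/30}N$. On the real axis $\mathcal E\ge(1+\delta)N$, so $\zeta$ cannot cross that axis. The limiting orbit in (ii) has $\im\,\zeta>0$, and the minimum reached is $i\sqrt{N_*}$. This completes the proof of (iii).

\section{Discussion and conclusion}

In physical units, the edge mode fills after a delay of about $\hbar\ln n_0/(2\gamma u)$ and relaxes in a time of order $\hbar\sqrt{J/u^3}$. The final profile (\ref{profile}) does not depend on $u/J$ or on $U_{ee}$. For a harmonic transverse trap with $\eb=1/2$ and the optimal detuning $\delta=0$, the edge mode reaches $5n_0/4$ atoms and settles at $5n_0/8$, of which $5n_0/9$ occupy the first site. By (iv), the relative phase of the two condensates is $+\pi/2$ or $-\pi/2$ with equal probability. By (\ref{balance}), the phonons carry away the energy $n_0u(1-\delta)^2/2\kappa$.

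The results have several limitations. They are asymptotic, with $n_0\to\infty$ taken first, then $L\to\infty$, and then $u/J\to0$, and we give no rate in $n_0$. The bound (\ref{relax}) holds outside an exceptional set of times, and we have found the order of the relaxation time but not its coefficient. The edge condensate is shown to survive up to $\tm$, which exceeds the relaxation time by a factor of order $(J/u)^{1/8}$. At much later times, resonant pair creation may populate the bulk.

In summary, we have shown that the edge instability of the bosonic SSH chain leads to a macroscopic, phase-locked occupation of the topological mode, with no external dissipation. It would be interesting to find the exact damping law, and to learn whether the continuum of chiral edge modes in two dimensions relaxes in a similar way.

\appendix

\section{Density and momentum balance}
\label{AppA}

For a real weight $\phi$, let $\phi'_x=(\phi_{x+1}-\phi_{x-1})/2$. We define
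\begin{equation}
B_\phi=\frac{T\phi T-T^{-1}\phi T^{-1}}{4i},\qquad A_\phi=\frac{\{h,B_\phi\}}4,\qquad O_\Phi=\frac{\{h,\{h,\Phi\}\}}{16},
\end{equation}
and set $\Pi[\phi]=\langle b,A_\phi b\rangle$ and $\mathcal M[\Phi]=\langle b,O_\Phi b\rangle-\langle1,O_\Phi1\rangle$. The anticommutators remove the dimerization. Since $[h,\{h,Z\}]=[h^2,Z]=-D[K_2,Z]$ for any matrix $Z$, we have exactly
\begin{equation}
i[K,O_\Phi]=2DA_{\Phi'},\qquad i[K,A_\phi]=\frac D8\big(2\phi'-T^2\phi'T^2-T^{-2}\phi'T^{-2}\big).
\label{comm}
\end{equation}
The matrix $\mathsf A=iA_\phi$ is real and antisymmetric, with row sums $S_1\phi'/2$. The matrix $O_\Phi$ is real and symmetric, with row sums $S_1^2\Phi$.

Let $\theta=\arg b$, on the slowly varying branch which vanishes at infinity. For time-independent weights, and with $\phi$ odd about $x=1/2$ in (\ref{Pdot}), we have
\begin{align}
\mathcal M[\Phi]&=\sum_x\Phi\eta+O(\lambda\|\nabla\Phi\|+\lambda^2\|\Phi\|_\infty),\label{Mapprox}\\
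\Pi[\phi]&=\frac14\sum_x\phi|b|^2S_1\nabla_4\theta+O(\lambda\|\nabla\phi\|+\lambda^2\|\phi\|_\infty),\label{Papprox}\\
\dot{\mathcal M}[\Phi]&=2D\lambda^{-2}\Pi[\Phi']+2\sum_x\Phi\,\im(b^*f)+O(\lambda\|\Phi\|_\infty+\|\nabla\Phi\|_\infty),\label{Mdot}\\
\dot\Pi[\phi]&=\sum_x\phi'\Big[\frac{D}{8\lambda^2}\big(|\nabla_4b|^2+K_2\eta\big)+\beta\eta+\frac\beta2\eta^2+\re(b^*f)\Big]\notag\\
&\quad+O\big(\lambda^3\|\phi\|_\infty+\lambda\|\nabla\phi\|_\infty+\lambda\|\nabla\phi'\|+\|\nabla\phi'\|_\infty\big).\label{Pdot}
\end{align}
These follow from (\ref{apriori}), from $|f_x|\le C(e^{-c|x|}+|r_x|^2)$, and from the identity $2\re(b_x^*b_y)=|b_x|^2+|b_y|^2-|b_x-b_y|^2$, as we now explain. Throughout, removing a local average such as $S_1$ from a pairing $\langle g,S_1g'\rangle$ costs at most $C\|\nabla g\|\|\nabla g'\|$.

Equation (\ref{Mapprox}) is immediate from the row sums. For (\ref{Papprox}), we expand $\Pi=\sum\mathsf A_{xy}\im(b_x^*b_y)$ to first order in differences of $b$. This gives $\sum\phi|b|^2(S_1\theta)'+O(\lambda^2\|\phi\|_\infty)$, and we then replace $\phi|b|^2$ by its average over $x\pm1$.

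In (\ref{Mdot}) and (\ref{Pdot}), the hopping terms come from (\ref{comm}). The potential $\beta\eta$ contributes $O(\lambda^2\|\Phi\|_\infty)$ to $\dot{\mathcal M}$. To $\dot\Pi$ it contributes
\begin{equation}
\beta\sum_{xy}\mathsf A_{xy}(\eta_x-\eta_y)\re(b_x^*b_y)=\frac\beta2\sum_x(S_1\phi')(|b|^4-1)+O(\lambda^3\|\phi\|_\infty).
\end{equation}
The source contributes $2\,\im\langle O_\Phi b,f\rangle$ and $2\,\re\langle f,\mathsf Ab\rangle$. In each row we replace $b_y$ by $b_x$, with an error $O(\lambda)$ per matrix element. For $\dot\Pi$ we also use $|\phi_x|\le(1+|x|)\|\nabla\phi\|_\infty$ on the localized part of $f$.

We now prove (\ref{virial}). Take $\phi=\tanh[\mu(x-\frac12)]$ and $p=\phi'$. Then $p$ is comparable to the weight in $W_\mu$, and $|\nabla^kp|\le C_k\mu^kp$. For $\lambda^2\le\mu\le\lambda$, the error in (\ref{Pdot}) is $O(\mu\lambda)$. We consider
\begin{equation}
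I=\Pi[\phi]+\sum_xp\,\tilde\theta,\qquad \tilde\theta=\arg\tilde b .
\end{equation}
Replacing $\im(b_x^*b_y)$ by $\theta_y-\theta_x$ gives $\Pi[\phi]=-\sum pS_1\theta+O(\lambda W)$. Also $\|\tilde\theta-S_1\theta\|\le C\lambda\sqrt W$ and $\|p\|\le C\sqrt\mu$. Hence
\begin{equation}
|I|\le C\lambda(W+\mu).
\label{Ibound}
\end{equation}

The phase obeys $\partial_t\tilde\theta=-\re\{[\lambda^{-2}K\tilde b+\beta S(\eta b)+Sf]/\tilde b\}$. We treat the three terms in turn. With $\sigma=\nabla\ln\tilde b$, the first contributes to $\dot I$ the amount
\begin{equation}
\lambda^{-2}\,\re\sum_xj_x\big[(p_x+p_{x+1})(\cosh\sigma_x-1)-\nabla p_x\sinh\sigma_x\big].
\end{equation}
By (\ref{smooth}), the part containing $\cosh\sigma$ is at least
\begin{equation}
-(1+C\lambda^{1/2})\lambda^{-2}\sum_xpj|\nabla\tilde b|^2\ge-(1+C\lambda^{1/2})\frac{D}{16\lambda^2}\sum_xp|\nabla_4b|^2 .
\end{equation}
It thus removes only about half of the first term of (\ref{Pdot}). The part containing $\sinh\sigma$ equals $-\langle Kp,\ln|\tilde b|^2\rangle/2\lambda^2+O(\mu^2\lambda)$. Here we write
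\begin{equation}
\ln|\tilde b|^2=S_1\eta-\tfrac14K_2S_1\eta+[\ln(1+S\eta)-S\eta]+\text{remainder},
\end{equation}
where the remainder has $\ell^1$ norm $O(\lambda^2)$ and contributes $O(\mu^2)$. Since $4KS_1=DK_2$, the first piece cancels the term $K_2\eta$ in (\ref{Pdot}) exactly. The second contributes $O(\lambda^{-2}\|K_2^2p\|)=O(\mu\lambda)$. The third contributes $O(\mu W_\mu/\lambda)$, by summation by parts and (\ref{smooth}) applied to $\eta$.

Next, $S(\eta b)-(S\eta)\tilde b$ has $\ell^1$ norm $O(\lambda^2)$. The second term of $\partial_t\tilde\theta$ therefore gives $-\beta\sum p\eta+O(\mu\lambda)$, which cancels the term $\beta\eta$ in (\ref{Pdot}). The third gives $-\sum p\,\re(f/b)+O(\mu\lambda)$. Together with the source term of (\ref{Pdot}), this leaves $\sum p\eta\,\re(f/b)$. Its size is at most $C\mu\varrho\le C\mu\lambda+C\sqrt{\mu\lambda W_\mu}$.

Collecting terms, we find $\dot I\ge cW_\mu-C\mu\lambda$ whenever $\mu\le c_0\lambda$ with $c_0$ small. Integrating, and using (\ref{Ibound}) and $W(t_0)=O(\lambda^4)$, gives (\ref{virial}).

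\section{Quantum evolution of the initial state}
\label{AppB}

The reduction of an unstable quantum state to classical trajectories with a Gaussian seed is familiar from superfluorescence \cite{haake79}, the truncated Wigner method \cite{polkovnikov03}, and wave packets at hyperbolic points \cite{schubert12}. We include a proof of the version needed here. In it, $L$ and $\lambda$ are fixed and constants may depend on them.

Let $\hat R$ denote the quadratures of $(\ah,\bh-\sqrt{n_0})$. Up to a constant, $\hat{\mathcal H}=\hat H_2+n_0^{-1/2}\hat H_3+n_0^{-1}\hat H_4$, where $\hat H_k$ is a fixed polynomial of degree $k$ in $\hat R$. A Bogoliubov transformation brings $\hat H_2$ to the form
\begin{equation}
\hat H_2=\sum_l\Big[\omega_l\hat c_l^\dagger\hat c_l+\frac{\gamma_l}2(\hat c_l^2+\hat c_l^{\dagger2})\Big]+\text{const},\qquad |\gamma_l|\le\gamma .
\end{equation}
Here $\gamma_l=0$ for the stable modes and $\gamma_l=\gamma$ for the edge mode. The zero mode of $K$ is a free particle, whose $\gamma_l$ can be made arbitrarily small by squeezing. Let $\hat{\mathcal N}=\sum_l\hat c_l^\dagger\hat c_l$. We first show that, for $\Omega$ or any fixed polynomial in $\hat R$ applied to $\Omega$,
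\begin{equation}
\langle(\hat{\mathcal N}+1)^k\rangle_t\le C_ke^{2k\gamma t},\qquad t\ge0,
\label{moments}
\end{equation}
uniformly in $n_0$.

Let $P_m$ be the probability that $\hat{\mathcal N}=m$, and let $H_{m'm}$ be the corresponding blocks of $\hat{\mathcal H}$. For a bounded nondecreasing function $F$,
\begin{equation}
\frac{d}{dt}\langle F(\hat{\mathcal N})\rangle\le\sum_m\sum_{l=1}^4[F(m+l)-F(m)]\,\|H_{m+l,m}\|\,(P_m+P_{m+l}).
\end{equation}
The off-diagonal block of $\hat H_2$ has $l=2$ and norm at most $\gamma(m+C)/2$. For $m\le n_0+4$, the other terms have norm at most $C(m+1)^{3/2}/\sqrt{n_0}$. We choose
\begin{equation}
F=\Big[\frac{s}{(1+\varkappa\sqrt{s/n_0})^2}\Big]^k,\qquad s=\min(m,n_0)+\varkappa .
\end{equation}
The logarithmic derivative of $dF/ds$ is $O(1/s)$, uniformly in $\varkappa$ and $n_0$. The coefficient of $P_m$ is therefore at most $(2\gamma s-2\gamma\varkappa+C+Cs^{3/2}/\sqrt{n_0})\,dF/ds$. For large $\varkappa$ this is at most $2\gamma s(1+\varkappa\sqrt{s/n_0})\,dF/ds=2k\gamma F$. Hence $\langle\min(\hat{\mathcal N},n_0)^k\rangle\le C_ke^{2k\gamma t}$ for every $k$. Conservation of the atom number gives $\langle\hat{\mathcal N}^{2k}\rangle\le C_kn_0^{2k}$. The Cauchy-Schwarz and Markov inequalities then bound the contribution of $\hat{\mathcal N}>n_0$ to the $k$th moment by $Cn_0^k(e^{4k\gamma t}/n_0^{2k})^{1/2}$. This proves (\ref{moments}).

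The coordinate along the unstable direction is $\ell(\uu)=-\im(vz)/\gamma$. It satisfies $\ell(\vv)=1$ and $\ell(M\uu)=\gamma\ell(\uu)$. In the state $\Omega$, the Hermitian operator $\hat\xi=\ell(\hat R)$ is Gaussian with variance $1/4\gamma^2$. Let $\hat\xi_t=e^{-\gamma(t_{\rm q}+t)}\ell(\hat R(t_{\rm q}+t))$ in the Heisenberg picture. Only $\hat H_3$ and $\hat H_4$ contribute to its time derivative. By (\ref{moments}), for $t\le0$,
\begin{equation}
\|(\hat\xi_t-\hat\xi)\hat\xi^l\Omega\|\le C_le^{\gamma t},\qquad \|\hat\xi_t^l\Omega\|\le C_l .
\end{equation}
Since $\hat\xi_t^k-\hat\xi^k=\sum_{l=0}^{k-1}\hat\xi_t^{k-1-l}(\hat\xi_t-\hat\xi)\hat\xi^l$, the moments of $\hat\xi_t$ are within $O(e^{\gamma t})$ of the Gaussian ones.

We now use the mean-field limit at finite times \cite{hepp74,ammari11}, in the following form. Suppose that a sequence of states has bounded moments of the atom number divided by $n_0$, and that its scaled Husimi distributions converge. Then after any fixed time they converge to the image of the limit under the Gross-Pitaevskii flow. The distributions at time $t_{\rm q}$ are tight. Any subsequential limit thus defines a random classical solution $\uu(t)$, whose moments are the limits of the quantum moments at $t_{\rm q}+t$.

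By (\ref{moments}), $\mathbb E\|\uu(t)\|^{2k}\le C_ke^{2k\gamma t}$. The Borel-Cantelli lemma gives $\uu=O(e^{3\gamma t/4})$ as $t\to-\infty$, almost surely. Subtracting the integral in (\ref{unst}) from $\uu$ leaves a solution of the linear equation which decays exponentially in the past, and which is therefore $\xi e^{\gamma t}\vv$ for some real $\xi$. By uniqueness and the symmetry $a\to-a$, $\uu$ is the solution of (\ref{unst}) shifted in time by $\gamma^{-1}\ln|\xi|$, with $a$ multiplied by ${\rm sgn}(\xi)$. Since $\xi=\lim_{t\to-\infty}e^{-\gamma t}\ell(\uu(t))$, it has the Gaussian moments found above. The limit is thus independent of the subsequence. The limit $L\to\infty$ follows by dominated convergence, using $|a_x|^2+|b_x|^2\le Ce^{C\max(t,0)/\lambda^2}$. This proves (iv).

In particular, $\bar G_x(t)=\mathbb E|a_x(t+\gamma^{-1}\ln|\xi|)|^2$. For $|\xi|\le e^{\gamma\tm/2}$ and $t\le\tm/2$, statements (i) and (iii) apply. The times excluded from (\ref{relax}) have total length at most $C_d/\lambda+\gamma^{-1}|\ln|\xi||$, whose mean is $o(t_f)$. Larger values of $|\xi|$ contribute at most $\exp(C\tm/\lambda^2-ce^{\gamma\tm})$, which tends to zero. Letting $\lambda\to0$ and then $d\to0$ gives (\ref{profile}).

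\end{document}
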